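\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Phase Transition in the Asymptotically Singular Anderson Hamiltonian and Parabolic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider white noise on $\R^d$ ($d=1,2,3$) mollified at a scale $\eps(t)$. Gaudreau Lamarre showed that the top eigenvalues of the Anderson Hamiltonian on $(-t,t)^d$, and the total mass of the parabolic Anderson model at time $t$, undergo a phase transition at $\eps(t)\approx(\log t)^{-1/(4-d)}$. We give a short proof that treats both phases and all three dimensions together. One integration by parts replaces the metric entropy estimates of the original proof. Two differential inequalities, combined with stationarity, replace its analysis of the Feynman--Kac formula. The argument also enlarges the singular phase and gives convergence in $L^1$ for the logarithm of the total mass.
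\end{abstract}

\section{Introduction}

\subsection{Continuous PAM and AH}

Given a random potential $\xi$ on $\R^d$, the Anderson Hamiltonian (AH) is the operator $A=\frac12\Delta+\xi$, and the parabolic Anderson model (PAM) is the equation $\partial_tu=Au$. With the initial condition $u(0,\cdot)=1$, the value $u(t,0)$ is called the total mass. Its growth is governed by the top Dirichlet eigenvalues of $A$ on the boxes $Q_t:=(-t,t)^d$. For continuous Gaussian potentials, these eigenvalues are of order $\sqrt{\log t}$, and their leading term is the maximum of the potential \cite{CM,GKM}.

\subsection{AH/PAM with White Noise}

For white noise, the eigenvalues are instead of order $(\log t)^{2/(4-d)}$. We refer to Chen \cite{Chen} for $d=1$, to Chouk and van Zuijlen \cite{CvZ} for $d=2$ (and \cite{KPZ} for the total mass), and to Hsu and Labb\'e \cite{HsuL} for all $d\le3$. When $d\ge2$, the model has to be renormalized, and these works rely on paracontrolled calculus or regularity structures.

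Gaudreau Lamarre \cite{GL} connected the two behaviors by mollifying white noise at a scale that depends on $t$. The purpose of this paper is to give a simpler proof of the three main theorems of \cite{GL}.

\subsection{Main Results}

Throughout, $d\in\{1,2,3\}$, and $f\ll g$ means that $f/g\to0$ as $t\to\infty$.

\subsubsection{Asymptotically Singular Noise}

\begin{definition}
Let $\bar R$ be an even, compactly supported, H\"older continuous probability density on $\R^d$, and let $R:=\bar R*\bar R$. Let $\xi_1$ be a continuous centered Gaussian process with $\E[\xi_1(x)\xi_1(y)]=R(x-y)$. For $\eps>0$, put $\xi_\eps(x):=\eps^{-d/2}\xi_1(x/\eps)$. This process is stationary, with covariance $R_\eps(x):=\eps^{-d}R(x/\eps)$. Set
\[
A_\eps:=\tfrac12\Delta+\xi_\eps,\qquad
U_\eps(t):=\E^0\Big[\exp\Big(\int_0^t\xi_\eps(B(s))\dd s\Big)\Big],
\]
where $\E^x$ averages only over a standard Brownian motion $B$ started at $x$. The Dirichlet eigenvalues of $A_\eps$ on a box $\Omega$ are $\La_1(A_\eps,\Omega)\ge\La_2(A_\eps,\Omega)\ge\cdots$.
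\end{definition}

\subsubsection{Quenched Phase Transitions}

\begin{definition}[Regular Phase]
A function $\eps(t)\in(0,1]$ is in the regular phase if $\eps(t)\gg(\log t)^{-1/(4-d)}$.
\end{definition}

\begin{theorem}[Regular Phase]\label{thm:reg}
In the regular phase, for every $k\in\mathbb N$, both
\[
\frac{\La_k(A_{\eps(t)},Q_t)}{\eps(t)^{-d/2}\sqrt{\log t}}
\qquad\text{and}\qquad
\frac{\log U_{\eps(t)}(t)}{t\,\eps(t)^{-d/2}\sqrt{\log t}}
\]
converge in probability to $\sqrt{2dR(0)}$ as $t\to\infty$. The second ratio also converges in $L^1$.
\end{theorem}

\begin{definition}[Singular Phase]\label{def:sing}
A function $\eps(t)\in(0,1]$ is in the singular phase if $\eps(t)\ll(\log t)^{-1/(4-d)}$ and, in case $d=2,3$, also $\eps(t)\gg(\log t)^{-3/2}$.
\end{definition}

\begin{definition}[Variational Constant]
Let $\mathfrak G_d<\infty$ be the best constant in the Gagliardo--Nirenberg--Sobolev inequality
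\begin{equation}\label{eq:GNS}
\|\phi\|_4^4\le\mathfrak G_d\|\nabla\phi\|_2^{d}\,\|\phi\|_2^{4-d},\qquad\phi\in C_0^\infty(\R^d),
\end{equation}
and let $\mathfrak L_d:=\frac{4-d}4\big(\frac d2\big)^{d/(4-d)}(2d\,\mathfrak G_d)^{2/(4-d)}$.
\end{definition}

\begin{theorem}[Singular Phase]\label{thm:sing}
In the singular phase, for every $k\in\mathbb N$, both
\[
\frac{\La_k(A_{\eps(t)},Q_t)}{(\log t)^{2/(4-d)}}
\qquad\text{and}\qquad
\frac{\log U_{\eps(t)}(t)}{t\,(\log t)^{2/(4-d)}}
\]
converge in probability to $\mathfrak L_d$ as $t\to\infty$. The second ratio also converges in $L^1$.
\end{theorem}

\begin{remark}
For $d=2,3$, the singular phase of \cite{GL} requires the H\"older exponent $h$ of $\bar R$ to exceed $d/4$, and it requires $\eps(t)\gg(\log t)^{-1/(4-d)-\mathfrak c_d}$ with $\mathfrak c_d=h/(d(d+h))$. Since $\frac1{4-d}+\mathfrak c_d<\frac1{4-d}+\frac1d\le\frac43$, Definition \ref{def:sing} covers a strictly larger range, with no condition on $h$. For $d=1$ the two definitions agree. Thus Theorems \ref{thm:reg} and \ref{thm:sing} contain the corresponding theorems of \cite{GL}.
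\end{remark}

\subsubsection{Annealed Total Mass}

The remaining main theorem of \cite{GL} follows quickly from the same tools.

\begin{theorem}\label{thm:ann}
Let $\eps(t)\in(0,1]$ and $p\in\mathbb N$. If $d\ge2$, or if $d=1$ and $\eps(t)\gg t^{-1}$, then
\begin{equation}\label{eq:ann1}
\lim_{t\to\infty}\frac{\log\E[U_{\eps(t)}(t)^p]}{\eps(t)^{-d}t^2}=\frac{p^2R(0)}2.
\end{equation}
If $d=1$ and $\eps(t)\ll t^{-1}$, then for absolute constants $0<\theta_1\le\theta_2<\infty$,
\begin{equation}\label{eq:ann2}
\theta_1p^3\le\liminf_{t\to\infty}\frac{\log\E[U_{\eps(t)}(t)^p]}{t^3}\le\limsup_{t\to\infty}\frac{\log\E[U_{\eps(t)}(t)^p]}{t^3}\le\theta_2p^3.
\end{equation}
\end{theorem}

\subsection{Relation to Earlier Work}

The only other proof of these theorems that we know of is that of \cite{GL}, which builds on \cite{Chen}. The white noise results \cite{CvZ,HsuL,KPZ} concern the renormalized limit $\eps\to0$, and we do not use them.

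\subsubsection{What Is Simplified}

For the eigenvalues, \cite{GL} proves separate upper and lower bounds in each phase. The hardest of these uses Dudley's theorem, with an explicit net in $d=2,3$ and an entropy bound from \cite{Chen} in $d=1$. Here a single integration by parts (Lemma \ref{lem:small}) does this job in every dimension, and the two phases differ only in a deterministic computation (Lemma \ref{lem:norm}).

For the total mass, \cite{GL} imports four semigroup inequalities and adds short-time estimates, exponential moments of local times, and a series over exit times from nested boxes. This in turn requires eigenvalue asymptotics for general coupling constants and box sizes. We replace all of these steps with Lemma \ref{lem:pde} and Jensen's inequality.

\subsubsection{What Is Borrowed}

We keep three ideas from the earlier proofs. The reduction to small boxes goes back to G\"artner and K\"onig \cite{GK}; we implement it with an averaged IMS formula, as in Lieb \cite{Lieb}. Dividing the noise term by the energy before applying Gaussian concentration is taken from Chen \cite{Chen}. The lower bound by independent translates of one test function, and the computation of $\mathfrak L_d$, are as in \cite{Chen,GL}.

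The other devices also have precedents. Writing the noise as a derivative is the classical way to define the AH in one dimension \cite{FN}. Exponential weights that vary with time were used to construct the PAM on the whole space by Hairer and Labb\'e \cite{HL}, following \cite{HPP}. Penalizing the potential by a travel cost is familiar from the lattice PAM \cite{HMS}. Testing a parabolic equation against $\phi^2/u$ is Moser's logarithmic estimate \cite{Moser}. Our contribution is to combine these devices with stationarity so that the steps listed above become unnecessary.

\subsection{Organization}

Section \ref{sec:strategy} outlines the argument and Section \ref{sec:setup} fixes the notation. Sections \ref{sec:eig} and \ref{sec:mass} prove the eigenvalue and total mass statements of Theorems \ref{thm:reg} and \ref{thm:sing}. Section \ref{sec:ann} proves Theorem \ref{thm:ann}. The appendix states the textbook Gaussian facts that we use and evaluates one supremum.

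\section{Proof Strategy for Theorems \ref{thm:reg} and \ref{thm:sing}}\label{sec:strategy}

From now on we write $\eps=\eps(t)$, $\xi=\xi_{\eps(t)}$ and $U=U_{\eps(t)}(t)$. We also put
\[
b:=\sqrt{2d\log t},\qquad
m:=\begin{cases}b\sqrt{R_\eps(0)}&\text{in the regular phase},\\
\mathfrak L_d(\log t)^{2/(4-d)}&\text{in the singular phase}.\end{cases}
\]
In either phase, the claims are that
\begin{align}
\La_k(A_\eps,Q_t)/m&\to1\quad\text{in probability},\label{eq:goal1}\\
\E|\log U-tm|&=o(tm).\label{eq:goal2}
\end{align}

\subsection{Eigenvalue Asymptotics}

The box $Q_t$ holds on the order of $t^d$ independent translates of a test function, and the best of them sees the noise at about $b$ standard deviations. After optimizing over the test function, this gives the lower bound $m$.

For the upper bound, we show that on boxes of size a small multiple of $\eps^{(d-1)/3}$, the noise is typically a small perturbation of the Laplacian in the sense of forms. Gaussian concentration then gives the sharp tail for the eigenvalue of such a box. Cutting space into these boxes costs $O(\eps^{-2(d-1)/3})$, which is $o(m)$.

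\subsection{Total Mass Asymptotics}

We prove the upper bound on all of $\R^d$, for the potential $\xi(x)-|x|/t$. This is the quantity that controls a weighted $L^2$ norm of the solution of the PAM. In the other direction, moving a test function along a path bounds a spatial average of the logarithm of the solution from below. Neither estimate is pointwise. However, the solution is stationary in space, so averaging over space does not change expectations. This is why we prove \eqref{eq:goal2} in $L^1$.

\section{Setup and Notation}\label{sec:setup}

\subsection{Basic Notations}

We write $|\cdot|$ for the Euclidean norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and $x_+:=\max(x,0)$. Constants $C$ depend only on $d$ and $R$. Constants implicit in $O(\cdot)$ may also depend on a fixed parameter $\delta$. For an open set $\Omega$ and a continuous function $V$, let
\begin{gather*}
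\cE(\phi):=\|\nabla\phi\|_2^2,\qquad S(\Omega):=\{\phi\in C_0^\infty(\Omega):\|\phi\|_2=1\},\\
\la(V,\Omega):=\sup_{\phi\in S(\Omega)}\big(\langle V,\phi^2\rangle-\tfrac12\cE(\phi)\big).
\end{gather*}
By the min-max principle, $\La_1(A_\eps,\Omega)=\la(\xi,\Omega)$ on any box. All suprema over $S(\Omega)$ below can be restricted to a countable set, by separability of $H^1$.

Let $\tau_z\phi:=\phi(\cdot-z)$ and $\phi^{(\eta)}:=\eta^{d/2}\phi(\eta\,\cdot)$. Dilation preserves $S(\R^d)$, and $\cE(\phi^{(\eta)})=\eta^2\cE(\phi)$.

\subsection{Covariance Seminorm}

The variance of $\langle\xi,f\rangle$ is $\|f\|_{R_\eps}^2:=\iint f(x)R_\eps(x-y)f(y)\dd x\dd y$. Since $R_\eps$ is a probability density and $R_\eps\le R_\eps(0)$, every $\phi\in S(\R^d)$ satisfies
\begin{equation}\label{eq:two}
\|\phi^2\|_{R_\eps}^2\le\min\big\{R_\eps(0),\|\phi\|_4^4\big\}.
\end{equation}
Each bound is sharp at a suitable scale. Indeed, for fixed $\phi\in S(\R^d)$, a change of variables gives
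\begin{equation}\label{eq:scale}
\|(\phi^{(\eta)})^2\|_{R_\eps}^2=\eta^d\|\phi^2\|_{R_{\eta\eps}}^2\sim
\begin{cases}R_\eps(0)&\text{if }\eta\eps\to\infty,\\ \eta^d\|\phi\|_4^4&\text{if }\eta\eps\to0.\end{cases}
\end{equation}

\subsection{The Two Phases}

The following lemma is the only place where the phases are distinguished.

\begin{lemma}\label{lem:norm}
In both phases, the following hold.
\begin{enumerate}
\item[(a)] We have $m\to\infty$, $m=t^{o(1)}$ and $\eps^{-2(d-1)/3}=o(m)$.
\item[(b)] For all $y\ge1$ and $\phi\in S(\R^d)$, we have $y^{1/4}b\|\phi^2\|_{R_\eps}\le ym+\frac12\cE(\phi)$.
\item[(c)] Let $\delta\in(0,1)$. For large $t$, there is $\phi=\phi_t\in S(Q_1)$ such that $v:=\|\phi^2\|_{R_\eps}$ satisfies
\[
bv-\tfrac12\cE(\phi)\ge(1-\delta)m\qquad\text{and}\qquad bv=O(m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Regular phase.} Here $m=b\sqrt{R(0)}\,\eps^{-d/2}$ and $m\eps^2\to\infty$. Part (a) holds because $2(d-1)/3\le d/2$ and $(\log t)^{-1}\ll\eps\le1$. Part (b) follows from the first bound in \eqref{eq:two}. For (c), fix $\psi\in S(Q_1)$ and take $\phi=\psi^{(\eta)}$ with $\eta=\eps^{-1}(m\eps^2)^{1/4}$. Then $\eta\eps\to\infty$ and $\eta^2=o(m)$. Hence $bv\sim m$ by \eqref{eq:scale}, while $\cE(\phi)=o(m)$.

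\emph{Singular phase.} The first two claims in (a) are clear. The third is trivial for $d=1$, and for $d=2,3$ it is equivalent to $\eps\gg(\log t)^{-3/2}$. By Lemma \ref{lem:var}, there is $\ell>0$ such that $m=\ell b^{4/(4-d)}$ and
\[
\sup_{\phi\in S(\R^d)}\big(c\|\phi\|_4^2-\tfrac12\cE(\phi)\big)=\ell c^{4/(4-d)},\qquad c>0.
\]
For $c=y^{1/4}b$, the right side is $y^{1/(4-d)}m\le ym$, so (b) follows from the second bound in \eqref{eq:two}. For (c), fix $\psi\in S(\R^d)$ with $\|\psi\|_4^2-\frac12\cE(\psi)>(1-\delta)\ell$, and take $\phi=\psi^{(\eta)}$ with $\eta=b^{2/(4-d)}$. Then $\eta\to\infty$, so $\phi\in S(Q_1)$ for large $t$. Also $\eta\eps\to0$, so \eqref{eq:scale} gives $bv\sim\eta^2\|\psi\|_4^2$. As $\cE(\phi)=\eta^2\cE(\psi)$ and $m=\ell\eta^2$, this proves (c).
\end{proof}

\section{Eigenvalue Asymptotics}\label{sec:eig}

The upper bounds in \eqref{eq:goal1} and \eqref{eq:goal2} both come from one estimate on
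\[
\La_*:=\la\big(\xi-|\cdot|/t,\ \R^d\big).
\]

\begin{theorem}\label{thm:star}
In both phases, $\E[(\La_*-m)_+]=o(m)$.
\end{theorem}

\subsection{Proof of \eqref{eq:goal1}}\label{sec:lattice}

Since $|x|/t\le\sqrt d$ on $Q_t$, we have $\La_k(A_\eps,Q_t)\le\la(\xi,Q_t)\le\La_*+\sqrt d$. The upper bound therefore follows from Theorem \ref{thm:star}.

For the lower bound, fix $\delta\in(0,1)$ and take $\phi$ and $v$ from Lemma \ref{lem:norm}(c). Fix $\kappa>2$ such that $R$ vanishes outside $Q_{\kappa-2}$, and let
\begin{equation}\label{eq:X}
Z_t:=\kappa\mathbb Z^d\cap Q_{t-1},\qquad X_z:=\langle\xi,(\tau_z\phi)^2\rangle\quad(z\in Z_t).
\end{equation}
Because $\eps\le1$, the $X_z$ are independent $N(0,v^2)$ variables. Moreover, $\sqrt{2\log|Z_t|}\sim b$. The functions $\tau_z\phi\in S(Q_t)$ have disjoint supports, so the min-max principle gives
\[
\La_k(A_\eps,Q_t)\ge X_{(k)}-\tfrac12\cE(\phi),
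\]
where $X_{(k)}$ is the $k$th largest of the $X_z$. By Lemma \ref{lem:gauss}(b), $X_{(k)}/(bv)\to1$ in probability. Hence $\La_k(A_\eps,Q_t)\ge(1-2\delta)m$ with probability tending to one.\qed

\subsection{Proof of Theorem \ref{thm:star}}

\subsubsection{Step 1. The Noise on a Small Box}

\begin{lemma}\label{lem:small}
For all $\rho,\eps>0$,
\[
\E\Big[\sup_{\phi\in S(Q_\rho)}\frac{|\langle\xi,\phi^2\rangle|}{\cE(\phi)}\Big]\le C\rho^{3/2}\eps^{-(d-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $F(x):=\int_0^{x_1}\xi(s,x_2,\dots,x_d)\dd s$. For $x\in Q_\rho$, this is a centered Gaussian variable with variance at most $\rho\int_\R R_\eps(s,0,\dots,0)\dd s=C\rho\eps^{1-d}$. Therefore
\[
\E\|F\|_{L^4(Q_\rho)}\le\Big(\int_{Q_\rho}\E[F(x)^4]\dd x\Big)^{1/4}\le C\rho^{d/4+1/2}\eps^{-(d-1)/2}.
\]
For $\phi\in S(Q_\rho)$, inequality \eqref{eq:GNS} and Poincar\'e's inequality $\|\phi\|_2\le C\rho\|\nabla\phi\|_2$ give $\|\phi\|_4\le C\rho^{1-d/4}\|\nabla\phi\|_2$. Integrating by parts in $x_1$, we get
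\[
|\langle\xi,\phi^2\rangle|=2|\langle F,\phi\,\partial_1\phi\rangle|\le2\|F\|_{L^4(Q_\rho)}\|\phi\|_4\|\nabla\phi\|_2\le C\rho^{1-d/4}\|F\|_{L^4(Q_\rho)}\,\cE(\phi).
\]
The two displays prove the lemma.
\end{proof}

\subsubsection{Step 2. The Tail on a Small Box}

Fix $\delta\in(0,1)$ and let $\rho:=c\,\eps^{(d-1)/3}$, where $c\in(0,1]$ does not depend on $t$. For $y\ge1$, consider the centered Gaussian process
\[
G(\phi):=\frac{\langle\xi,\phi^2\rangle}{ym+\frac12\cE(\phi)},\qquad\phi\in S(Q_{2\rho}).
\]
By Lemma \ref{lem:small}, $\E[\sup G]\le Cc^{3/2}$. We choose $c$ so that this bound is at most $\delta$. By Lemma \ref{lem:norm}(b), every $G(\phi)$ has variance at most $(b^2\sqrt y)^{-1}$. Since $\la(\xi,Q_{2\rho})>ym$ if and only if $\sup G>1$, Gaussian concentration (Lemma \ref{lem:gauss}(a)) yields
\begin{equation}\label{eq:tail}
\P\big[\la(\xi,Q_{2\rho})>ym\big]\le\e^{-(1-\delta)^2b^2\sqrt y/2}=t^{-d(1-\delta)^2\sqrt y},\qquad y\ge1.
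\end{equation}

\subsubsection{Step 3. Localization}

Let $t\ge4$ and $V:=\xi-|\cdot|/t$. Choose $\chi\in S(Q_\rho)$ with $\cE(\chi)\le C\rho^{-2}$. For $\phi\in S(\R^d)$, the functions $\phi_z:=\phi\,\tau_z\chi$ satisfy
\[
\int\phi_z^2\dd z=\phi^2\qquad\text{and}\qquad\int\cE(\phi_z)\dd z=\cE(\phi)+\cE(\chi),
\]
where the cross term vanishes because $\int\chi\nabla\chi=0$. Integrate the inequality $\langle V,\phi_z^2\rangle-\frac12\cE(\phi_z)\le\la(V,z+Q_\rho)\|\phi_z\|_2^2$ over $z$ and take the supremum over $\phi$. This gives
\[
\La_*\le\tfrac12\cE(\chi)+\sup_z\la(V,z+Q_\rho).
\]
If $w\in z+Q_\rho$, then $z+Q_\rho\subset w+Q_{2\rho}$, and $|x|/t\ge|w|/t-1$ for all $x\in z+Q_\rho$. Thus
\[
\la(V,z+Q_\rho)\le\la(\xi,w+Q_{2\rho})-|w|/t+1.
\]
Put $K:=1+\frac12\cE(\chi)$. Averaging over $w\in z+Q_\rho$ and then enlarging the domain of integration, we obtain for every $a\in\R$
\[
(\La_*-K-a)_+\le(2\rho)^{-d}\int_{\R^d}\big(\la(\xi,w+Q_{2\rho})-a-|w|/t\big)_+\dd w.
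\]
By stationarity and the identity $\int_{\R^d}(x-|w|/t)_+\dd w=Ct^dx_+^{d+1}$, it follows that
\begin{equation}\label{eq:loc}
\E[(\La_*-K-a)_+]\le C(t/\rho)^d\,\E\big[(\la(\xi,Q_{2\rho})-a)_+^{d+1}\big].
\end{equation}

Now take $a=y_0m$ with $y_0:=(1-\delta)^{-6}$. For $y\ge y_0$ we have $1\le(1-\delta)^3\sqrt y$. Hence $t^d$ times the bound in \eqref{eq:tail} is at most $t^{-\alpha\sqrt y}$, where $\alpha:=d\delta(1-\delta)^2>0$. The right side of \eqref{eq:loc} is therefore at most
\[
C\rho^{-d}m^{d+1}\int_{y_0}^\infty y^d\,t^{-\alpha\sqrt y}\dd y=O\big(\rho^{-d}m^{d+1}t^{-\alpha}\big).
\]
By Lemma \ref{lem:norm}(a), $\rho^{-2}=o(m)$ and $m=t^{o(1)}$. So this bound tends to zero, and $K=o(m)$. We conclude that $\E[(\La_*-m)_+]\le(y_0-1)m+o(m)$. Letting $\delta\to0$ completes the proof.\qed

\section{Quenched Total Mass Asymptotics}\label{sec:mass}

With $t$, and hence $\xi=\xi_{\eps(t)}$, held fixed, let
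\[
u(s,x):=\E^x\Big[\exp\Big(\int_0^s\xi(B(s'))\dd s'\Big)\Big].
\]
For every $x$, the variable $u(t,x)$ has the same law as $U$. Note that $\log U$ is integrable, since $\log U\ge\E^0[\int_0^t\xi(B(s))\dd s]$ and $\E[U]\le\e^{t^2R_\eps(0)/2}$.

\subsection{Preliminary Estimates}

Let $\mu$ be the probability measure on $\R^d$ with density proportional to $\e^{-4|x|}$. The next lemma is deterministic; it uses only the continuity of $\xi$.

\begin{lemma}\label{lem:pde}
We have
\begin{equation}\label{eq:up}
\int u(t,x)^2\,\mu(\mathrm dx)\le2^d\e^{2t(\La_*+2)}.
\end{equation}
For every $\phi\in S(\R^d)$ and every continuous, piecewise $C^1$ path $\gamma:[0,t]\to\R^d$ with $\gamma(t)=0$,
\begin{equation}\label{eq:low}
\langle\phi^2,\log u(t,\cdot)\rangle\ge\int_0^t\Big(\langle\xi,(\tau_{\gamma(s)}\phi)^2\rangle-\tfrac12\cE(\phi)-\tfrac12|\dot\gamma(s)|^2\Big)\dd s.
\end{equation}
\end{lemma}

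\begin{proof}
Define $u_r$ like $u$, but with $B$ killed on leaving $Q_r$. As $u_r\uparrow u$, it suffices to prove both bounds for $u_r$ with $r$ large. By the Feynman--Kac formula \cite[Chapter 3]{CZ}, $u_r(s,\cdot)=\e^{sA_\eps}1$, with Dirichlet conditions on $Q_r$. By the spectral theorem, $s\mapsto u_r(s,\cdot)$ is continuous from $[0,\infty)$ to $L^2(Q_r)$ and $C^1$ from $(0,\infty)$ to $H_0^1(Q_r)$, and
\begin{equation}\label{eq:weak}
\langle\partial_su_r,f\rangle=\langle\xi u_r,f\rangle-\tfrac12\langle\nabla u_r,\nabla f\rangle,\qquad f\in H_0^1(Q_r).
\end{equation}

\emph{Proof of \eqref{eq:up}.} Let $\omega:=(1+s/t)|x|$ and $g:=\e^{-\omega}u_r$, and take $f=\e^{-\omega}g$ in \eqref{eq:weak}. Then $\nabla u_r\cdot\nabla f=|\nabla g|^2-g^2|\nabla\omega|^2$. Since $\partial_s\omega=|x|/t$ and $|\nabla\omega|\le2$ for $s\le t$, we get
\[
\frac12\frac{\mathrm d}{\mathrm ds}\|g\|_2^2=\Big\langle\xi-\frac{|\cdot|}t+\frac12|\nabla\omega|^2,\,g^2\Big\rangle-\frac12\cE(g)\le(\La_*+2)\|g\|_2^2.
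\]
At time $0$ we have $\|g\|_2^2\le\int\e^{-2|x|}\dd x=2^d\int\e^{-4|x|}\dd x$. Gronwall's inequality now gives \eqref{eq:up}.

\emph{Proof of \eqref{eq:low}.} Put $\phi_s:=\tau_{\gamma(s)}\phi$, and take $r$ so large that every $\phi_s$ is supported in $Q_{r-1}$. On $[0,t]\times Q_{r-1}$, the function $u_r$ lies between two positive constants, because $\xi$ is bounded on $Q_r$ and $B$ stays within distance $1$ of its starting point up to time $t$ with positive probability. We may therefore differentiate $H:=\log u_r$ there, and take $f=\phi_s^2/u_r$ in \eqref{eq:weak}. Using also $\partial_s(\phi_s^2)=-\dot\gamma\cdot\nabla(\phi_s^2)$ and integrating this term by parts, we find
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\langle\phi_s^2,H\rangle
&=\langle\xi,\phi_s^2\rangle+\int\Big(\tfrac12|\phi_s\nabla H|^2+\phi_s\nabla H\cdot(\phi_s\dot\gamma-\nabla\phi_s)\Big)\dd x\\
&\ge\langle\xi,\phi_s^2\rangle-\tfrac12\|\phi_s\dot\gamma-\nabla\phi_s\|_2^2\\
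&=\langle\xi,\phi_s^2\rangle-\tfrac12\cE(\phi)-\tfrac12|\dot\gamma|^2.
\end{align*}
The last line uses $\int\phi\nabla\phi=0$. Since $H=0$ at time $0$, integration over $s$ gives \eqref{eq:low}.
\end{proof}

\subsection{Upper Bound for \eqref{eq:goal2}}

By stationarity, then the concavity of the logarithm and \eqref{eq:up},
\begin{align*}
2\,\E[(\log U-tm)_+]&\le\E\big[\log(1+\e^{-2tm}U^2)\big]
=\E\int\log\big(1+\e^{-2tm}u(t,x)^2\big)\,\mu(\mathrm dx)\\
&\le\E\big[\log\big(1+2^d\e^{2t(\La_*+2-m)}\big)\big]\\
&\le\log(1+2^d)+4t+2t\,\E[(\La_*-m)_+].
\end{align*}
Theorem \ref{thm:star} thus implies
\begin{equation}\label{eq:massup}
\E[(\log U-tm)_+]=o(tm).
\end{equation}

\subsection{Lower Bound for \eqref{eq:goal2}}

Take $\delta$, $\phi$, $v$, $Z_t$ and $X_z$ as in Section \ref{sec:lattice}, and let $\sigma:=t/\sqrt m=o(t)$. For $z\in Z_t$, let $\gamma_z$ be the path that rests at $z$ until time $t-\sigma$ and then moves to $0$ at constant speed. As $|z|^2\le dt^2$, inequality \eqref{eq:low} gives, simultaneously for all $z\in Z_t$,
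\[
\langle\phi^2,\log u(t,\cdot)\rangle\ge(t-\sigma)X_z+Y_z-\tfrac t2\cE(\phi)-\tfrac d2t\sqrt m,
\qquad Y_z:=\int_{t-\sigma}^t\langle\xi,(\tau_{\gamma_z(s)}\phi)^2\rangle\dd s.
\]
Each $Y_z$ is a centered Gaussian variable with standard deviation at most $\sigma v$. By stationarity, the left side has expectation $\E[\log U]$. Choosing the $z$ that maximizes $X_z$ and using Lemma \ref{lem:gauss}(b) and (c), we obtain
\begin{align*}
\E[\log U]&\ge(t-\sigma)\E\big[\max_zX_z\big]-\E\big[\max_z(-Y_z)\big]-\tfrac t2\cE(\phi)-\tfrac d2t\sqrt m\\
&\ge t\big(bv-\tfrac12\cE(\phi)\big)-o(tm)\ \ge\ (1-\delta)tm-o(tm),
\end{align*}
where we used $bv=O(m)$. Since $\delta$ is arbitrary, $tm-\E[\log U]\le o(tm)$. Together with \eqref{eq:massup}, this gives
\[
\E|\log U-tm|=2\,\E[(\log U-tm)_+]+tm-\E[\log U]=o(tm).
\]
This is \eqref{eq:goal2}, and the proof of Theorems \ref{thm:reg} and \ref{thm:sing} is complete.\qed

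\section{Annealed Total Mass}\label{sec:ann}

We now prove Theorem \ref{thm:ann}. For any $\phi\in S(\R^d)$, stationarity, Jensen's inequality and \eqref{eq:low} with $\gamma=0$ give
\begin{equation}\label{eq:annlow}
\E[U^p]=\E\langle\phi^2,u(t,\cdot)^p\rangle\ge\E\big[\e^{pt(\langle\xi,\phi^2\rangle-\cE(\phi)/2)}\big]
=\exp\Big(\frac{p^2t^2}2\|\phi^2\|_{R_\eps}^2-\frac{pt}2\cE(\phi)\Big).
\end{equation}
For an upper bound, write $U^p$ using $p$ independent Brownian motions and integrate out $\xi$ first. The variance of a sum of $p$ terms is at most $p$ times the sum of their variances, so
\begin{equation}\label{eq:annup}
\E[U^p]\le\E^0[\e^{pJ}]^p,\qquad J:=\int_0^t\int_s^tR_\eps\big(B(s')-B(s)\big)\dd s'\dd s.
\end{equation}

\subsection{Proof of \eqref{eq:ann1}}

The upper bound follows from \eqref{eq:annup} and $J\le t^2R_\eps(0)/2$. The hypothesis implies that $n:=t\eps^{2-d}\to\infty$. Fix $\psi\in S(\R^d)$ and apply \eqref{eq:annlow} to $\phi=\psi^{(\eta)}$ with $\eta=n^{1/4}/\eps$. Then $\|\phi^2\|_{R_\eps}^2\sim R_\eps(0)$ by \eqref{eq:scale}, and $t\cE(\phi)=n^{-1/2}t^2\eps^{-d}\cE(\psi)$. This gives the lower bound.\qed

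\subsection{Proof of \eqref{eq:ann2}}

Fix $\psi\in S(\R)$ with $\theta_1:=\frac12(\|\psi\|_4^4-\cE(\psi))>0$; any sufficiently spread-out dilate of a given function will do. For $\phi=\psi^{(pt)}$, the exponent in \eqref{eq:annlow} is $(\theta_1+o(1))p^3t^3$, by \eqref{eq:scale}.

For the upper bound, let $L_t(x)$ be the local time of $B$. By the strong Markov property and L\'evy's identity, $L_t(x)$ is stochastically dominated by $|B(t)|$. Apply Jensen's inequality first to the average over $s$ in $J$, and then to the probability density $R_\eps$:
\[
\E^0[\e^{pJ}]\le\E^0\Big[\e^{pt\int_0^tR_\eps(B(s))\dd s}\Big]\le\int R_\eps(x)\,\E^0\big[\e^{ptL_t(x)}\big]\dd x\le\E^0\big[\e^{pt|B(t)|}\big]\le2\e^{p^2t^3/2}.
\]
By \eqref{eq:annup}, we may take $\theta_2=\frac12$.\qed

\appendix
\section{Appendix}

\subsection{Gaussian Maxima}

The following facts are classical. For (a), the Borell--TIS inequality, see \cite[Theorem 2.1.1]{AT}. For (b) and (c), see \cite[Chapters 1 and 2]{LLR} and \cite[Section 2.5]{BLM}.

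\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(a)] Let $G$ be a centered Gaussian process on a countable set, with all variances at most $v^2$ and $\E[\sup G]\le a<\infty$. Then $\P[\sup G>x]\le\e^{-(x-a)^2/(2v^2)}$ for all $x\ge a$.
\item[(b)] Consider $N$ independent standard Gaussian variables, and fix $k$. As $N\to\infty$, the $k$th largest divided by $\sqrt{2\log N}$ tends to $1$ in probability, and the expected maximum is asymptotic to $\sqrt{2\log N}$.
\item[(c)] The expected maximum of any $N$ centered Gaussian variables with variances at most $v^2$ is at most $v\sqrt{2\log N}$.
\end{enumerate}
\end{lemma}

\subsection{The Variational Constant}

\begin{lemma}\label{lem:var}
Let $\ell:=(2d)^{-2/(4-d)}\mathfrak L_d$. For every $c>0$,
\[
\sup_{\phi\in S(\R^d)}\big(c\|\phi\|_4^2-\tfrac12\cE(\phi)\big)=\ell c^{4/(4-d)}.
\]
\end{lemma}

\begin{proof}
The ratio $\|\phi\|_4^2/\cE(\phi)^{d/4}$ is invariant under $\phi\mapsto\phi^{(\eta)}$, and its supremum over $S(\R^d)$ is $\mathfrak G_d^{1/2}$. As $\eta$ varies, $\cE(\phi^{(\eta)})$ takes every positive value. The supremum in the lemma therefore equals $\sup_{x>0}(c\,\mathfrak G_d^{1/2}x^{d/4}-x/2)$. This is attained at $x=(cd\,\mathfrak G_d^{1/2}/2)^{4/(4-d)}$, where the value is $\frac{4-d}{2d}x=\ell c^{4/(4-d)}$.
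\end{proof}

\end{document}
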